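\documentclass[10pt,reqno]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\C}{\mathcal C}
\newcommand{\OO}{\mathcal O}
\newcommand{\fU}{\mathfrak U}
\newcommand{\fV}{\mathfrak V}
\newcommand{\fS}{\mathfrak S}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\begin{document}
\title{When a reduction type determines its tame base change}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mart\'inez-Mar\'in gave a sufficient condition for the reduction type of a curve of genus $g$ to determine its reduction type after a tame extension of degree $n$, and expected it to be necessary. We give a necessary and sufficient condition. For $g\ge2$, her expectation is correct exactly when $g$ is even or $n$ is odd, and all the exceptions have theta-shaped dual graphs.

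Over a fixed field of residue characteristic $p>0$, we show that every cover of a reduction type that occurs is realised by a curve, provided that $g<pq$, where $q$ is the least prime factor of $n$. This bound is sharp for every field and every $n$.
\end{abstract}
\maketitle

\section{Introduction}

Let $K$ be a complete discretely valued field whose residue field $k$ is algebraically closed of characteristic $p\ge0$. For $p\nmid n$, write $K(n)$ for its extension of degree $n$, and $C(n)$ for the base change of a curve $C/K$ to $K(n)$. The reduction type $R$ of $C$ consists of the dual graph $\Gamma$ of its minimal strict normal crossings (snc) model, with the multiplicities and genera of the components. Already in genus $2$, it need not determine the reduction type of $C(n)$ \cite{NU}.

Call a cycle of $\Gamma$, or a vertex of positive genus, a \emph{handle}. The \emph{weight} $w(Z)$ of a set of vertices is the gcd of the multiplicities of these vertices and their neighbours. We say that $(R,n)$ satisfies the \emph{weight condition} if, for each prime $q\mid n$, either
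\begin{enumerate}[(a)]
\item $q$ divides neither $w(R)$ nor the weight of any handle, or
\item $q$ divides $w(R)$, and $R$ has exactly one handle.
\end{enumerate}
Mart\'inez-Mar\'in \cite[Corollary 1.1, Theorem 1.2]{MM} attaches to $(R,n)$ a finite set of \emph{covers}, one of which gives the reduction type of $C(n)$. She proves that there is exactly one cover if and only if the weight condition holds. In that case $R$ and $n$ determine the reduction type of $C(n)$. She expects the converse in every genus, and lists three obstacles \cite[Remark 1.6]{MM}: a type might not come from a curve, a cover might not come from a curve, and different covers might give the same type. We show that the last two phenomena do happen, and we settle the question.

Give an edge with end multiplicities $d_1,d_2$ the length $1/\lcm(d_1,d_2)$. The \emph{core} of a graph is what remains after repeatedly deleting leaves.

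\begin{defn}
We call $(R,n)$ a \emph{theta pair} if $w(R)$ is even, all vertices have genus $0$, the core of $\Gamma$ consists of two vertices $a,b$ joined by three paths (\emph{arms}) of equal length, and $\gcd(w(Z),n)=2$ for each of the three cycles $Z$. A theta pair has exactly three covers. It is \emph{exceptional} if they give the same reduction type.
\end{defn}

\begin{thm}\label{A}
Let $R$ be the reduction type of a curve over some field with $p\nmid n$. The reduction type of $C(n)$ is the same for all curves $C$ of type $R$, over all fields $K$ with $p\nmid n$, if and only if $(R,n)$ satisfies the weight condition or is an exceptional theta pair.
\end{thm}

For $n=2$, a theta pair is exceptional exactly when $R$ has an automorphism that fixes $a,b$ and permutes the arms cyclically. Proposition \ref{arms} gives a more general criterion. The simplest exception has genus $3$: two rational components of multiplicity $2$ meeting in three points.

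\begin{cor}\label{B}
Let $g\ge2$. The weight condition is necessary for all reduction types of genus $g$ if and only if $g$ is even or $n$ is odd. It is always necessary for types of odd weight, in particular for types of curves with a rational point.
\end{cor}

If the field is fixed, wild ramification can exclude some covers. We find exactly the genera in which this happens.

\begin{thm}\label{C}
Fix $K$, a genus $g\ge2$, and $n\ge2$ with $p\nmid n$. Let $q$ be the least prime factor of $n$. The following are equivalent.
\begin{enumerate}
\item $p=0$ or $g<pq$.
\item For every reduction type $R$ of genus $g$ that occurs over $K$, every cover of $R$ of degree $n$ is realised by a curve over $K$.
\item For every such $R$, the reduction type of $C(n)$ is the same for all $C/K$ of type $R$ only if $(R,n)$ satisfies the weight condition or is an exceptional theta pair.
\end{enumerate}
\end{thm}

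\begin{remark}
The curves are not assumed to be tame. In any genus, whether a cover is realised over $K$ depends only on its part above the vertices of weight divisible by $p$ (Theorem \ref{twist}). We do not determine which such parts occur when $g\ge pq$. Also, for theta pairs outside Proposition \ref{arms}, our only test for being exceptional is to compare three explicit graphs.
\end{remark}

\subsection{Methodology and relation to the literature}
We use the description of base change in \cite{MM}, which rests on work of Halle and Nicaise \cite{HN} and of Len, Ulirsch and Zakharov \cite{LUZ}. The same graph covers appear in N\'emethi's work on surface singularities \cite{Ne}. To distinguish two covers after forgetting the covering map, we count closed walks. Fourier analysis then shows that an exception forces the cycle space of $\Gamma$ to be a constant weight code, and we use a standard property of such codes \cite{Bo}.

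To realise covers, we cut a given model into pieces and glue them back differently. This is in the spirit of formal patching and of logarithmic deformation theory. The existence of curves with given type in characteristic $0$ goes back to Winters \cite{Wi}. Over $\CC$, Matsumoto and Montesinos \cite{MaMo} realise every pseudo-periodic monodromy of negative twist, which is the topological counterpart of our construction for $p=0$. Our construction also applies in positive and mixed characteristic, and to wild types.

\subsection{Outline}
Section \ref{s2} describes covers explicitly. Section \ref{s3} constructs models with a prescribed cover. The main results are proved in Section \ref{s4}, and Section \ref{s5} contains examples.

\subsection*{Notation}
We fix a uniformiser $\pi$ of $O_K$ and a generator of $\operatorname{Gal}(K(n)/K)$, and write $(x,y)$ for $\gcd(x,y)$. Curves over $K$ are smooth, projective and geometrically connected.

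\subsection*{Convention}
All types have genus $g\ge2$. In genus $1$ there is nothing to prove: the types are multiples of Kodaira types, and those that occur with $p\nmid n$ satisfy the weight condition.

\section{Preliminaries}\label{s2}

\subsection{Reduction types and weights}
A \emph{type} $R$ is a finite connected graph $\Gamma$ without loops, with multiplicities $m_v\ge1$ and genera $g(v)\ge0$, such that $m_v$ divides $\sum_{e=vu}m_u$. Its genus is the integer $g$ given by
\begin{equation}\label{genus}
2g-2=\sum_v m_v\bigl(2g(v)-2+\deg v\bigr).
\end{equation}
A vertex is \emph{principal} if $g(v)\ge1$ or $\deg v\ge3$. A \emph{reduction type} is a minimal type: it has no rational vertex with $m_v=\sum m_u$ that has one edge, or two edges to distinct vertices. Using normal crossings models instead, as in \cite{MM}, gives equivalent data and the same weight condition. For an edge $e=vu$ put $w(e)=(m_v,m_u)$.

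We write $\beta$ for the first Betti number of $\Gamma$. For the type of a curve, $\beta+\sum g(v)\le g$, since the two terms are the toric and abelian ranks. Multiplying all multiplicities by $d$ gives a type $dR$ with $g(dR)-1=d(g(R)-1)$.

\subsection{Covers}
Orient each edge $e$ from $e^-$ to $e^+$. A \emph{datum} of degree $n$ is a pair $(\ell,\eta)$. Here $\eta$ is a function from the edges to $\ZZ/n$, extended linearly to $1$-chains. The function $\ell$ satisfies $\ell_x=(w(x),n)$ if $x$ is an edge or a rational vertex, and $\ell_v\mid(w(v),n)$ if $g(v)\ge1$.

The graph $\Gamma(\ell,\eta)$ has fibre $\ZZ/\ell_x$ above $x$, and its edge $(e,i)$ joins $(e^-,i)$ to $(e^+,i+\eta(e))$. Any graph with a $\ZZ/n$-action, quotient $\Gamma$ and fibre sizes $\ell$ takes this form after choosing base points in the fibres. A \emph{cover} is a connected graph $\Gamma(\ell,\eta)$, up to isomorphism over $\Gamma$. These correspond to the reduction type covers of \cite[Definition 4.13]{MM}. For a subgraph or walk $Z$, let $\ell_Z$ be the gcd of the $\ell_v$ over its vertices.

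\begin{lemma}\label{covers}
\begin{enumerate}
\item $\Gamma(\ell,\eta)$ is connected if and only if $\eta:H_1(\Gamma,\ZZ)\to\ZZ/\ell_\Gamma$ is onto. In particular, a type with a handle has a cover of every degree.
\item Suppose that $\eta(Z)\equiv\eta'(Z)\bmod\ell_Z$ for every cycle $Z$ of a subgraph $\Delta$. Then $\Gamma(\ell,\eta')\cong\Gamma(\ell,\eta'')$ over $\Gamma$, for some $\eta''$ equal to $\eta$ on $\Delta$.
\item A closed walk $\gamma$ has no closed lift unless $\eta(\gamma)\equiv0\bmod\ell_\gamma$. In that case it has $c(\gamma)>0$ closed lifts, where $c(\gamma)$ does not depend on $\eta$.
\end{enumerate}
\end{lemma}
\begin{proof}
Relabelling fibres shows that we may add a coboundary to $\eta$, or change $\eta(e)$ by a multiple of $\ell_{e^-}$ or $\ell_{e^+}$.

(1) Make $\eta$ vanish on a spanning tree. The components of the preimage of the tree are indexed by $\ZZ/\ell_\Gamma$, and the lifts of another edge $e$ join $i$ to $i+\eta(e)$.

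(2) (Compare \cite[Proposition 4.1]{MM}.) We treat the $q$-primary part of $\eta'-\eta$ for each prime $q$. Let $c_e$ be the $q$-adic valuation of $(\ell_{e^-},\ell_{e^+})$. Choose a spanning forest of $\Delta$ maximising $\sum c_e$, and make the $q$-part vanish on it. For another edge $e$ of $\Delta$, the number $c_e$ is minimal on its fundamental cycle $Z$, so it is the valuation of $\ell_Z$. Thus $q^{c_e}$ divides $(\eta'-\eta)(e)$, and the $q$-part can be removed on $e$ as well.

(3) Let $\gamma=(v_0,e_1,v_1,\dots,e_L,v_L=v_0)$. The closed lifts are the solutions $(i_j)\in\prod\ZZ/\ell_{e_j}$ of congruences $i_j-i_{j+1}\equiv b_j\bmod\ell_{v_j}$ for $j\in\ZZ/L$, where $\sum b_j=-\eta(\gamma)$. The linear map on the left is independent of $\eta$, and summation identifies its cokernel with $\ZZ/\ell_\gamma$.
\end{proof}

By (1) and (2), the covers of a theta pair correspond to the three non-zero classes in $H^1(\Gamma,\ZZ/2)$. The $i$-th cover has $\eta=1$ on one edge of the $i$-th arm, and $\eta=0$ elsewhere.

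\subsection{Base change and normalisation}\label{bc}
An \emph{snc curve} is a connected, regular, projective, flat $O_K$-curve $\C$ with smooth generic fibre and snc special fibre. We do not require its generic fibre to be geometrically connected. Write $X=\bigcup E_v$ for its reduced special fibre and $P_e$ for the nodes. If $x$ is an equation of $E_v$ at its generic point, the \emph{leading coefficient} $f_v=(\pi/x^{m_v})|_{E_v}$ satisfies
\begin{equation}\label{div}
\dv f_v\equiv\sum_{e=vu}m_uP_e \pmod{m_v}.
\end{equation}
Changing $x$ multiplies $f_v$ by an arbitrary $m_v$-th power.

Let $\C_n$ be the normalisation of $\C\otimes O_{K(n)}$, and $\Gamma_n$ the dual graph of its special fibre. Let $A_z$ be the completed local ring of $\C$ at a node or generic point $z$ of $X$. Let $\ell_z$ be the largest divisor of $n$ such that $\pi$ is an $\ell_z$-th power in $A_z$. By Kummer theory, the irreducible factors of $T^n-\pi$ over $A_z$ are the $T^{n/\ell_z}-\rho$ with $\rho^{\ell_z}=\pi$. So these roots $\rho$ form the fibre of $\Gamma_n$ above $z$. Hensel's lemma gives the following description.
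\begin{itemize}
\item We have $\ell_e=(w(e),n)$.
\item The number $\ell_v$ is the largest divisor of $(m_v,n)$ such that $f_v$ is an $\ell_v$-th power. The vertices above $v$ correspond to the $\ell_v$-th roots of $f_v$.
\item The edge $\rho$ above $e$ meets the vertex $\bigl((\rho/x^{m_v/\ell_e})|_{E_v}\bigr)^{\ell_e/\ell_v}$ above $v$.
\end{itemize}
For the last point, compare the factorisations in the completion of $A_e$ along $E_v$, which contains $A_v$. Put $r=(w(v),n)$. By \eqref{div} we have $\dv f_v=rD$ for a divisor $D$, and
\begin{equation}\label{order}
\ell_v=r/(\text{order of $D$ in }\Pic^0E_v).
\end{equation}
Hence $\Gamma_n=\Gamma(\ell,\eta)$ for a datum $(\ell,\eta)$. If $\C$ is a model of a curve $C$, then $\Gamma_n$ is connected, and we say that $C$ \emph{realises} this cover.

\subsection{Resolution and lengths}\label{res}
The reduction type of $C(n)$ is computed from the cover as follows (\cite[Propositions 4.1.3.2, 4.4.2.5]{HN}, \cite[\S4.3]{MM}). A vertex above $v$ gets the multiplicity $m_v/(m_v,n)$ and the genus given by Riemann--Hurwitz. Each edge is replaced by a chain of rational curves, which depends only on $n$ and the end multiplicities $d_1,d_2$ of its image $e$. One then contracts to a minimal type, which we denote by $R(\ell,\eta)$.

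The multiplicities $\mu_i$ along such a chain, including its ends, satisfy
\[
(\mu_i,\mu_{i+1})=\frac{w(e)}{(w(e),n)},\qquad \sum_i\frac1{\mu_i\mu_{i+1}}=\frac{n\,(w(e),n)}{d_1d_2}
\]
by \cite[Lemmas 3.5, 5.2]{MM}. So the chain has length $n/\lcm(d_1,d_2)$. A contraction either removes a leaf or merges two edges and adds their lengths. We obtain the following known property of this metric (cf.\ \cite{BN}).

\begin{lemma}\label{core}
Suppose $\beta\ge1$, and give each edge of a cover $\Gamma(\ell,\eta)$ the length of its image multiplied by $n$. Then the cores of $\Gamma(\ell,\eta)$ and $R(\ell,\eta)$ are isometric.
\end{lemma}

\section{Gluing of models and consequences}\label{s3}

\subsection{Thickenings}
A \emph{thickening} of a reduced $k$-curve $V$ is a flat formal $O_K$-scheme $\fV$ of finite type with reduced special fibre $V$. Isomorphisms of thickenings are over $O_K$ and induce the identity on $V$. An \'etale map $V'\to V$ lifts uniquely to an \'etale map $\fV|V'\to\fV$.

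\begin{lemma}\label{glue}
Let $X$ be a connected projective nodal curve with smooth components, and $S$ a finite set of closed points containing the nodes. Suppose we are given a thickening $\fU$ of $X\setminus S$ and, for each $s\in S$, a thickening $\fV_s$ of an \'etale neighbourhood $V_s$ of $s$, with an isomorphism between $\fV_s$ and the pull-back of $\fU$ over a dense open subset of $V_s$. After shrinking the $V_s$, these data come from a projective flat $O_K$-curve $\C$ with reduced special fibre $X$.
\end{lemma}
\begin{proof}
Shrink $V_s$ so that $s$ is its only point above $S$, and so that the isomorphism is defined on $V_s\setminus\{s\}$. Then $V_s\times_XV_s$ is the union of the open diagonal and the part above $X\setminus S$. We therefore have a descent datum for an \'etale covering of $X$. Modulo $\pi^N$ it defines an algebraic space with reduction $X$. An algebraic space whose reduction is a scheme is a scheme \cite[Corollary 3.1.12]{CLO}, so we get a thickening of $X$. An ample line bundle lifts to it, as $H^2$ of coherent sheaves on $X$ vanishes. Grothendieck's existence theorem now gives $\C$.
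\end{proof}

The completed local rings of $\C$ along $X$ are those of the pieces. So regularity, normal crossings, multiplicities and smoothness of the generic fibre can all be checked on the pieces.

Let $\fS_m$ be the $\pi$-adic completion of $\Spec O_K[x,u^{\pm1}]/(ux^m-\pi)$. It is a regular thickening of $\mathbb G_m$ with smooth generic fibre.

\begin{lemma}\label{rigid}
Let $V$ be a smooth irreducible curve and $f\in k(V)^\times$. Suppose that $p\nmid m$, or that $f$ is not a $p$-th power. Then a dense open subset of $V$ has a regular thickening of multiplicity $m$, with an equation $x$ whose leading coefficient is $f$. Over a dense open subset, any such thickening is pulled back from $\fS_m$, and any two pairs $(\fV,x)$ are isomorphic by a map matching the equations modulo their squares.
\end{lemma}
\begin{proof}
After multiplying $f$ by an $m$-th power and rescaling the equations accordingly, we have $df\ne0$. Shrink $V$ so that $f:V\to\mathbb G_m$ is \'etale. Then $\fS_m|V$ is a thickening as required. Given $(\fV,x)$, the functions $x$ and $u=\pi/x^m$ define a map $\fV\to\fS_m$ lifting $f$. It is flat, because $x$ is a non-zero-divisor on both sides and $f$ is flat. Hence it is \'etale, and $\fV=\fS_m|V$.
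\end{proof}

By \eqref{div}, the lemma applies to $(m_v,f_v)$ whenever $p\nmid w(v)$. It then also applies on curves \'etale over $E_v$.

\subsection{Changing the cover}
Let $W$ be the full subgraph of $\Gamma$ on the vertices with $p\mid w(v)$. It is empty if $p=0$.

\begin{thm}\label{twist}
Let $\C$ be an snc curve of type $R$ with $\Gamma_n=\Gamma(\ell,\eta)$. Let $(\ell',\eta')$ be a datum that agrees with $(\ell,\eta)$ on $W$. Then there is an snc curve $\C'$ of type $R$, with the same reduced special fibre, whose graph in degree $n$ is $\Gamma(\ell',\eta')$.

Suppose that $\Gamma(\ell',\eta')$ is connected. If $\C_K$ is geometrically connected, or if $W$ is empty and $R$ has a handle, then we can take $\C'_K$ geometrically connected.
\end{thm}
\begin{proof}
\textbf{Step 1: changing $\ell$.} Let $v\notin W$. Put $h_v=1$ if $\ell'_v=\ell_v$. Otherwise $g(v)\ge1$. Let $m'$ be the prime-to-$p$ part of $m=m_v$, and let $r,D$ be as in \eqref{order}. Multiplication by $m/r$ maps $(\Pic^0E_v)[m']$ onto $(\Pic^0E_v)[r]$. So there is a function $h$ with $\dv h=m'D'$ such that $D+(m/r)D'$ has order $r/\ell'_v$. Put $h_v=h^{m/m'}$. It is an $m$-th power on an \'etale neighbourhood of any point of $E_v$, and $f_vh_v$ still satisfies \eqref{div}.

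Take $S$ large. On $E_v\setminus S$ with $v\notin W$, use the thickening with leading coefficient $f_vh_v$ from Lemma \ref{rigid}. For $v\in W$, keep the thickening given by $\C$. For $s\in S$, let $\fV_s$ be the pull-back of the completion of $\C$ to an \'etale neighbourhood on whose branches the $h_v$ are $m_v$-th powers. On a branch with $v\notin W$ the leading coefficients agree up to $m_v$-th powers, so Lemma \ref{rigid} provides a gluing isomorphism. On the other branches use the identity. Lemma \ref{glue} gives an snc curve of type $R$. Its fibre sizes are $\ell'$ by \eqref{order}, and its graph above $W$ is unchanged.

\textbf{Step 2: changing $\eta$.} An edge $e$ not in $W$ has an end $v\notin W$. Let $\zeta\in k$ satisfy $\zeta^{m_v}=1$. Multiplying $x$ by a lift of $\zeta$ does not change the leading coefficient. So Lemma \ref{rigid} gives an automorphism, over a dense open subset of the branch of $V_{P_e}$ above $E_v$, with $x\mapsto\zeta x\bmod x^2$. Compose the gluing isomorphism on this branch with it.

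By \S\ref{bc}, this multiplies the map from the edges above $e$ to the vertices above $v$ by $\zeta^{\pm m_v/\ell'_v}$, and changes nothing else in the graph. This factor can be any $\ell'_v$-th root of unity. We can therefore obtain the value $\eta'(e)$, independently for each such $e$.

\textbf{Step 3: connectedness.} If $W=\Gamma$, take $\C'=\C$. Otherwise $p\nmid w(R)$. Let $n_1$ be the product of the primes dividing $w(R)$ but not $n$. By the Chinese remainder theorem, a datum of degree $nn_1$ is a pair of data of degrees $n$ and $n_1$. Apply Steps 1 and 2 to $(\ell',\eta')$ paired with a connected datum of degree $n_1$: that of $\C$ in the first case, and any one in the second. The resulting graph is connected by Lemma \ref{covers}(1), so $\C'_K\otimes K(nn_1)$ is connected.

Write $H^0(\C',\OO)=O_L$. The extension $L/K$ is totally ramified, so its degree $d$ divides every multiplicity. Thus $L=K(d)$ with $d\mid w(R)$. Connectedness gives $(d,nn_1)=1$, and so $d=1$.
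\end{proof}

\begin{cor}\label{nowild}
Suppose that $R$ occurs over $K$, and that $(w(Z),n)=1$ for every handle $Z$ with $p\mid w(Z)$. Then every cover of $R$ of degree $n$ is realised over $K$.
\end{cor}
\begin{proof}
On $W$ there is only one choice of $\ell$, and $\ell_Z=1$ for all cycles $Z$. Apply Lemma \ref{covers}(2) and Theorem \ref{twist}.
\end{proof}

\subsection{Tame types and their multiples}
Following Saito's criterion \cite{Sa}, call $R$ \emph{tame} if $p$ divides neither the multiplicity of a principal vertex nor the weight of an edge. Then $W$ is empty. A vertex with $p\mid m_v$ is rational of degree $2$, since the multiplicity of a leaf is the weight of its edge.

\begin{prop}\label{tame}
Let $R$ be a tame reduction type with a handle, and $X$ any nodal curve with its graph and genera. Every cover of $R$ of degree $n$ is realised by a curve over $K$ whose model has reduced special fibre $X$.
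\end{prop}
\begin{proof}
By Theorem \ref{twist}, it is enough to construct one snc curve of type $R$ on $X$. If $p\nmid m_v$, choose $f_v$ satisfying \eqref{div}, using the divisibility of $\Pic^0E_v$, and thicken an open subset of $E_v$ by Lemma \ref{rigid}. If $p\mid m_v$, choose a coordinate $y$ on $E_v$ with the nodes at $0$ and $\infty$. Thicken their complement by $x^{m_v}y^d=\pi$, where $d$ is the multiplicity of the neighbour at $0$. Then $f_v=y^d$ satisfies \eqref{div}.

At a node with multiplicities $d_1,d_2$, local coordinates on the two branches give an \'etale map to $\{xy=0\}$. On a branch with $p\mid m_v$ we use the coordinate just chosen or its inverse. Pull back the thickening $x^{d_1}y^{d_2}=\pi$. The other missing points lie on components with $p\nmid m_v$, and there we pull back the thickening $x^{m_v}=\pi$ of the $y$-line. All these pieces are regular with smooth generic fibre. On each branch the two leading coefficients differ, \'etale locally at the point, by an $m_v$-th power. Lemmas \ref{rigid} and \ref{glue} finish the proof.
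\end{proof}

The next proof adapts the classical construction of multiple fibres by twisting.

\begin{prop}\label{multiple}
Let $p>0$, and let $R'$ be a tame reduction type of weight $1$ with a handle. Then every cover of $pR'$ of degree $n$ is realised over $K$.
\end{prop}
\begin{proof}
Let $K'=K(\alpha)$ with $\alpha^p-\alpha=\pi^{-1}$. This extension is cyclic of degree $p$: substituting $\alpha+Y$ in the equation gives $Y^p-Y$ modulo the maximal ideal, so Hensel's lemma applies. Let $G$ be its Galois group and $\pi'$ a uniformiser. Choose $X$ with a connected \'etale $G$-torsor $T\to X$, using a cycle or an ordinary component of positive genus.

The types $R'$ and $pR'$ have the same covers. Realise the given one over $K'$ by a model $\C'$ of type $R'$ on $X$ (Proposition \ref{tame}). Viewed over $O_K$, it has type $pR'$, and it has the same graph $\Gamma_n$ because $K'\otimes_KK(n)=K'(n)$.

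Outside a finite set $S$, the completion $\fU$ of $\C'$ is on each component pulled back from some $\fS_m$ over $O_{K'}$. The group $G$ acts semilinearly on $\fS_m$ by $\sigma x=x$ and $\sigma u=u\sigma(\pi')/\pi'$. As $G$ is a $p$-group, it acts trivially on the reduced special fibre. Hence $G$ acts on $\fU$ as a thickening over $O_K$. Let $\fU^T$ be the twist of $\fU$ by $T$. On an \'etale neighbourhood of $s\in S$, a section of $T$ identifies $\fU^T$ with $\fU$, so we can glue $\fU^T$ to the pull-back of $\C'$ there. This gives an snc curve $\C$ of type $pR'$ over $O_K$. The identifications preserve the equations $x$, so $\Gamma_n$ is unchanged by \S\ref{bc}.

The twist becomes trivial on the \'etale cover $\C_T\to\C$ lifting $T$. Thus $\C_T$ is a connected snc curve over $O_{K'}$, on which $G$ acts semilinearly. Its multiplicities over $O_{K'}$ are those of $R'$, which have gcd $1$. So $H^0(\C_T,\OO)=O_{K'}$, and $H^0(\C,\OO)=O_{K'}^G=O_K$.
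\end{proof}

\section{Main results}\label{s4}

\subsection{Results on reduction type covers}

\begin{thm}\label{comb}
Suppose that $R$ has a cover of degree $n$. All covers of degree $n$ give the same reduction type if and only if $(R,n)$ satisfies the weight condition or is an exceptional theta pair.
\end{thm}
\begin{proof}
Under the weight condition there is only one cover \cite[Theorem 1.2]{MM}, so sufficiency is clear. Assume that all covers give the same type.

\textbf{Step 1:} \emph{a prime $q\mid n$ dividing the weight of a vertex $v$ of positive genus satisfies (b).}

Taking $\ell_u=1$ at all vertices of positive genus gives a cover. Now change $\ell_v$ to $q$. This changes the Betti number $1+\sum\ell_e-\sum\ell_u$ of a cover, so the new $\ell$ admits no cover. By Lemma \ref{covers}(1), $\Gamma$ is a tree and $q$ divides every $\ell_u$. Hence $v$ is the only handle and $q\mid w(R)$.

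\textbf{Step 2:} \emph{counting closed walks.}

Suppose $\beta\ge1$ and fix $\ell$. In the preimage of a subgraph of $\Gamma$, a vertex above $v$ has degree $\sum\ell_e/\ell_v$, summed over the edges of the subgraph at $v$. This does not depend on $\eta$. So the core of a cover is the preimage of a subgraph $\Delta$ that is independent of $\eta$ and contains all cycles.

Subdivide $\Delta$ into edges of equal length, giving the label $\ell_e$ to everything inside an edge $e$. By Lemma \ref{core}, the cores of all covers are isometric. The subdivided cores are then isomorphic graphs. This is clear for circles, and otherwise the vertices are determined by their distances from the branch points. By Lemma \ref{covers}(3), for each $L$ the number
\[
N_L(\eta)=\sum_{\gamma}c(\gamma)\,\mathbf 1[\eta(\gamma)\equiv0\bmod\ell_\gamma]
\]
is the same for all covers. The sum is over the closed walks with $L$ steps in $\Delta$.

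\textbf{Step 3:} \emph{a prime $q\mid n$ with $q\nmid w(R)$ satisfies (a).}

By Step 1, we only have to exclude a cycle $Z$ of rational vertices with $q\mid w(Z)$. For such a cycle, $q\mid\ell_Z$ and $q\nmid\ell_\Gamma$. Choose $\eta$ with $\eta(Z)=1$. Both $\eta$ and $q\eta$ define covers. Every walk counted by $N_L(\eta)$ is counted by $N_L(q\eta)$. The walk going $\ell_Z/q$ times around $Z$ is counted only for $q\eta$, a contradiction.

\textbf{Step 4:} \emph{Fourier analysis.}

Suppose that the weight condition fails. By Step 3, it fails at a prime dividing $d=(w(R),n)$. By Step 1, all vertices are rational, so $\ell$ is unique and $\ell_\Gamma=d$. We have $\beta\ge1$ because a cover exists, and then $\beta\ge2$ because (b) fails. By Step 3, each cycle $Z$ has $\ell_Z=(w(Z),n)$ with the same prime factors as $d$.

Call the shortest cycles \emph{systoles}, and let $L$ be their number of steps. A closed walk with $L$ steps is homologous to zero or runs once around a systole. Put $H=H_1(\Gamma,\ZZ/n)$. By Step 2, the function
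\[
F(\eta)=\sum_{Z\text{ systole}}c(Z)\,\mathbf 1[\eta(Z)\equiv0\bmod\ell_Z]
\]
on $\operatorname{Hom}(H,\ZZ/n)$ takes a constant value $c$ on those $\eta$ that are non-zero modulo every prime $q\mid d$.

Expand $F-c=\sum_{y\in H}\phi(y)\chi_y$, where $\chi_y(\eta)=\omega^{\eta(y)}$ and $\omega\in\CC$ is a primitive $n$-th root of unity. The indicator function attached to $Z$ is the average of the $\chi_y$ over the multiples $y$ of $(n/\ell_Z)Z$. So $\phi$ is supported on the set $M$ of multiples of systoles. Fix a systole $Z$ and put $x=(n/\ell_Z)Z\ne0$. Then $\phi(x)>0$.

For each prime $q\mid d$ choose $h_q\in H[q]$. The function $1-\chi_{-h_q}$ vanishes when $\eta\equiv0\bmod q$. Hence $(F-c)\prod_q(1-\chi_{-h_q})=0$. The coefficient of $\chi_x$ in this identity is
\[
\sum_{J}(-1)^{|J|}\phi\Bigl(x+\sum_{q\in J}h_q\Bigr)=0,
\]
where $J$ runs over the sets of primes dividing $d$. Write $x_q$ for the $q$-primary part of $x$. The set $M$ is closed under taking primary parts. If we could arrange $x_q+h_q\notin M$ for every $q$, the sum would reduce to $\phi(x)$, which is not zero. Therefore some prime $q\mid d$ satisfies $x_q+H[q]\subseteq M$.

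Write $x_q=\alpha Z$. The order of $\alpha\in\ZZ/n$ is the $q$-part of $\ell_Z$. For another cycle $Z'$, the element $\alpha Z+(n/q)Z'$ of $M$ has coefficient $\pm\alpha$ on some edge and $\pm n/q$ on another. The non-zero coefficients of a multiple of a cycle agree up to sign, so $\alpha=\pm n/q$. Thus $q^2\nmid\ell_Z$ and $H[q]\subseteq M$. In particular, the support of every non-zero element of $H_1(\Gamma,\mathbb F_q)$ is a systole.

\textbf{Step 5:} \emph{$(R,n)$ is a theta pair.}

By double counting, the supports of the elements of an $r$-dimensional subspace of $H_1(\Gamma,\mathbb F_q)$ cover $L(q^r-1)/(q^r-q^{r-1})$ edges of $\Delta$. This number increases strictly with $r$. So every hyperplane is the kernel of the coordinate function of some edge.

The core of $\Gamma$ is a subdivision of a graph with all degrees at least $3$, which has at most $3\beta-3$ edges. The kernel is constant along each of these edges. Hence
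\[
(q^\beta-1)/(q-1)\le3\beta-3.
\]
This forces $q=\beta=2$, with three edges, none of them a bridge. So the core is a theta graph. All three cycles are systoles, so the arms have equal length. As $Z$ was arbitrary, no $\ell_Z$ is divisible by $4$.

Orient the three cycles so that their sum is zero. The $\eta$ with values $(0,1,-1)$ and $(1,1,-2)$ on them both define covers, and $F$ is positive on the first. If an odd prime divided $d$, then $F$ would vanish on the second. So $d=2$ and $\ell_Z=2$ for all three cycles. Thus $(R,n)$ is a theta pair, and it is exceptional by assumption.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Since $R$ occurs, it has a cover. If $R$ has no handle, then $(w(R),n)=1$ by Lemma \ref{covers}(1), and the weight condition holds. Otherwise every cover is realised over $\CC((t))$ by Proposition \ref{tame}. Now apply Theorem \ref{comb}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{B}]
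In a theta pair, $n$ and $w(R)$ are even, so $g$ is odd. Example 1 in Section \ref{s5} gives exceptional pairs for all even $n$ and all odd $g\ge3$.
\end{proof}

\subsection{Results on theta pairs}
Let $(R,n)$ be a theta pair with $(w(a),n)=(w(b),n)=2$. Consider the $j$-th arm together with the trees attached to its inner vertices. Its preimage in any cover consists of two copies of one connected graph, which has one \emph{terminal} above $a$ and one above $b$. Resolve and contract this graph as in \S\ref{res}, keeping the terminals, and call the result $A_j$. For $n=2$ it is just the arm and its trees, with halved multiplicities. We write $A_j^\op$ for $A_j$ with the terminals exchanged.

\begin{prop}\label{arms}
Such a pair is exceptional if and only if $A_1\cong A_2\cong A_3$, by isomorphisms that preserve multiplicities, genera and each terminal.
\end{prop}
\begin{proof}
The terminals have degree at least $3$ in the core, so they are never contracted. The type $R_1$ given by the first cover is a ring of four segments. These are alternately $A_1$ and the parallel union $A_2+A_3$, and fixed rooted graphs are attached at the terminals. The same holds for $R_2$ and $R_3$ with the indices permuted, so the condition is sufficient.

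For the converse, let $\iota$ be the half turn of the ring, and $N$ the block (maximal $2$-connected subgraph) containing the terminals. Deleting the edges of $N$ leaves at least four components, permuted freely by $\iota$. So each has fewer than half of the vertices. Any other block lies inside one component and fails this property. Hence isomorphisms preserve $N$.

The block $N$ is a ring of at least four \emph{pieces}, namely blocks of the segments, which meet at \emph{junctions}. A vertex $x$ is a junction if and only if, for some $y$, every component of $N\setminus\{x,y\}$ has fewer than half of the vertices of $N$. Indeed, for a junction take $y=\iota x$. If $x$ is interior to a piece $Q$, then $N\setminus\{x,y\}$ is connected for $y\notin Q$. For $y\in Q$ it contains $N\setminus Q$, which is connected and contains $\iota Q$. So isomorphisms preserve pieces.

The segment $A_2+A_3$ contributes a single piece, with more edges than any piece of $A_2$. An isomorphism $R_1\to R_2$ therefore maps the segments $A_2+A_3$ to the segments $A_1+A_3$, and $A_1$ to $A_2$. If it preserves the terminals above $a$, then $A_1\cong A_2$. Otherwise $A_1^\op\cong A_2$ and $A_2^\op+A_3^\op\cong A_1+A_3$. The decomposition into parallel components is unique, so $A_3^\op\cong A_3$. Since $R_1\cong R_3$, the graph $A_1$ is isomorphic to $A_3$ or $A_3^\op$. Thus $A_1\cong A_1^\op\cong A_2$ again. By symmetry $A_1\cong A_3$.
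\end{proof}

\subsection{Results in small genus}

\begin{lemma}\label{bound}
Let $R$ be a reduction type of weight $1$ and genus $g$, with a handle $Z$ of weight $r$. Then $g\ge r$. If $g=r$ is prime, then $Z$ is the only handle, and all principal multiplicities and edge weights divide $r$.
\end{lemma}
\begin{proof}
In degree $r$, take $\ell$ maximal and $\eta=0$. This is a cover, in which $Z$ lifts to $r$ disjoint cycles or to $r$ vertices of positive genus. It is realised over $\CC((t))$, so $g\ge r$.

For the second claim we use Dokchitser's form of \eqref{genus} \cite[Theorem D]{Do}. Put $\varepsilon_e=w(e)$ if $e$ begins an \emph{outer chain}, that is, a chain of non-principal vertices ending in a leaf, and put $\varepsilon_e=0$ otherwise. Then
\[
2g-2=\sum_{u\text{ principal}}\kappa_u,\qquad \kappa_u=m_u(2g(u)-2)+\sum_{e\ni u}(m_u-\varepsilon_e).
\]
By minimality, $\varepsilon_e\le m_u/2$.

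Take a shortest path from $Z$ to a vertex $c$ with $r\nmid w(c)$, and let $v\in Z$ be its start. Its edges have weights divisible by $r$, so $r\mid m_c$. The multiplicities of the neighbours of $c$ sum to a multiple of $r$. Hence at least two edges at $c$ have weight prime to $r$, and so at most $m_c/r$. The vertices $v$ and $c$ are principal, and $\varepsilon_e=0$ on the path and on $Z$. Therefore
\[
\kappa_v\ge m_v\ge r,\qquad \kappa_c\ge-2m_c+m_c+2(m_c-m_c/r)\ge r-2.
\]
Every other principal vertex $u$ has an edge with $\varepsilon_e=0$. So $\kappa_u\ge0$, strictly if it has two such edges.

If $g=r$, equality holds throughout. Then $m_v=r$, and $R$ consists of $Z$, the path, and two outer chains at $c$ of weight $s=m_c/r$. Its only principal vertices are $v$ and $c$. The edges of $Z$ and of the path have weight $r$. Finally, $s$ divides $m_c$ and the multiplicities of two neighbours of $c$, hence that of the third. So $s\mid r$. As $s$ is prime to $r$, we get $s=1$.
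\end{proof}

\begin{proof}[Proof of $(1)\Rightarrow(2)\Rightarrow(3)$ in Theorem \ref{C}]
The second implication is Theorem \ref{comb}. Assume (1). By Corollary \ref{nowild}, we may suppose that $p>0$ and that some handle $Z$ has weight $w$ divisible by $pr$, for a prime $r\mid n$. Write $R=dR'$ with $d=w(R)$, so that $d\mid w$. Let $g'$ be the genus of $R'$. Then $g-1=d(g'-1)$, and $g'\ge w/d$ by Lemma \ref{bound}.

If $d=w$, then $g>w\ge pq$, which is excluded. So $d\le w/2$ and $g-1\ge w-d\ge w/2$. This gives $w<2pq$, and hence $w=pr$. Now $d(g'-1)<w$, so $g'=w/d$. The case $d=1$ gives $g=pr\ge pq$. Thus $d\in\{r,p\}$, and the second part of Lemma \ref{bound} applies to $R'$.

If $d=r$, then $r$ satisfies (b) and the other primes dividing $n$ satisfy (a). So there is only one cover, and it is realised. If $d=p$, then $R'$ is tame, and Proposition \ref{multiple} applies.
\end{proof}

\subsection{A wild obstruction}
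Let $p>0$, let $q\ne p$ be prime, and put $m=pq$. For $g\ge m$, define the reduction type $R_{m,g}$ as follows. It has a cycle $Y$ of $m$ rational components of multiplicity $m$. A further rational component $E$ of multiplicity $m$ meets
\begin{itemize}
\item the cycle $Y$, at one point $P$;
\item a component $B$ of multiplicity $1$ and genus $g-m$;
\item an outer chain with multiplicities $m-1,m-2,\dots,1$.
\end{itemize}
By \eqref{genus} its genus is $g$. It has weight $1$, and $w(Y)=m$.

\begin{prop}\label{exists}
The type $R_{m,g}$ occurs over every $K$ of residue characteristic $p$.
\end{prop}
\begin{proof}
Let $\mathcal Y/O_K$ be the Weierstrass model of the Tate curve with parameter $\pi$. It is regular, with a single node $\xi\xi'=\pi$ in its special fibre. Let $O$ be the origin and $Q$ the section given by a primitive $q$-th root of unity. These sections are disjoint, and there is a rational function $\psi$ on $\mathcal Y$ with divisor $q(Q-O)$.

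On $V=\Spec\operatorname{Sym}\OO(Q)$, the section $1$ of $\OO(Q)$ defines a function $h$. Locally $h=yz$, where $y$ is an equation of $Q$ and $z$ is a fibre coordinate. The function $\psi^{-1}h^q$ is regular on $V$. Define $\mathcal Z\subset V\setminus\{h=-1\}$ by
\[
(\psi^{-1}h^q)^p=\pi(1+h).
\]

Away from $O$, this reads $\pi=(\text{unit})z^m$. So $\mathcal Z$ is regular there along its special fibre, apart from an $A_{m-1}$-singularity $\xi\xi'=(\text{unit})z^m$ above the node. The resolution is a chain of $m-1$ rational curves, and the divisor of $z$ on it is reduced. This produces the cycle $Y$.

Near $O$, with local equation $y_0$, it reads $\pi(1+h)=\epsilon(y_0h)^m$ for a unit $\epsilon$ on $\mathcal Y$. So $\mathcal Z$ is regular there. It has a component $\{y_0=0\}$ of multiplicity $m$, which is the $h$-line without $-1$ and $\infty$, and which meets $Y$ transversally. Up to an $m$-th power, its leading coefficient is $\tau=1/(1+h)$.

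If $\operatorname{char}K=0$, regularity implies smoothness of the generic fibre. If $\operatorname{char}K=p$, the differential of the equation is $-\pi(y\,dz+z\,dy)$. It vanishes only where $y=z=0$, which does not happen on $\mathcal Z_K$.

Let $E$ be the projective $\tau$-line. The leading coefficient $\tau$ is the one used in the proof of Proposition \ref{tame} for neighbours of multiplicities $1$ at $\tau=0$ and $m-1$ at $\tau=\infty$. So the pieces of that proof, for $B$, the outer chain and their nodes, glue to the completion of the resolution of $\mathcal Z$. The result is an snc curve of type $R_{m,g}$. As the weight is $1$, its generic fibre is geometrically connected.
\end{proof}

\begin{prop}\label{obstruction}
Let $p\nmid n$ and $q\mid n$. In residue characteristic $p$, the cover of any curve of type $R_{m,g}$ has $\eta(Y)\not\equiv0\bmod q$.
\end{prop}
\begin{proof}
Remove $B$ and the outer chain from the model. What remains of $E$ is $E^\circ\cong\mathbb G_m$, with a coordinate $\tau$ vanishing at $E\cap B$. Let $I$ be the ideal sheaf of $Y+E^\circ$, so that $I^m=(\pi)$.

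The $q$-th roots of $\pi$ in $I^p$ form a $\mu_q$-torsor. By \S\ref{bc}, the dual graph of its restriction to $Y$ is the part of $\Gamma_q$ above $Y$. Suppose that $\eta(Y)\equiv0\bmod q$. Then the torsor is trivial on $Y$, and so is $I^p|_Y$. The group $\Pic Y\cong\ZZ^m\times k^\times$ has no $p$-torsion, so $I|_Y$ is trivial. Hence $I|_{Y\cup E^\circ}$ has a generator $\bar z$.

Two local lifts $z$ of $\bar z$ differ by a factor in $1+I$. Since $p\in I$ and $p\mid m$, their $m$-th powers differ by a factor in $1+I^2$. Thus $u=\pi/z^m$ is a well-defined unit on the $k$-scheme $2(Y+E^\circ)$. We compute its derivative along $E$ at $P$ in two ways.

On $E^\circ$ we have $u=c\tau^j$ with $c\in k^\times$. This is a leading coefficient of $E$, so $j\equiv1\bmod m$ by \eqref{div}. As $p\nmid j$, the derivative at $P$ is not zero.

On $2Y$, the function $u-u(P)$ vanishes along $Y$. So it is a section of $\OO(-Y)|_Y=I|_Y\otimes\OO_Y(P)\cong\OO_Y(P)$. The dualising sheaf of $Y$ is trivial, so $h^0(\OO_Y(P))=1$, and every section of this line bundle vanishes at $P$. If $s$ and $x$ are equations of $Y$ and $E$ at $P$, this means that $u-u(P)\in(s^2,sx)$. Hence the derivative along $E$ at $P$ is zero, a contradiction.
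\end{proof}

\begin{proof}[Proof of $(3)\Rightarrow(1)$ in Theorem \ref{C}]
Suppose that $p>0$ and $g\ge m=pq$. By Proposition \ref{exists}, the type $R_{m,g}$ occurs over $K$. It fails the weight condition at $q$, and it has odd weight. There is only one choice of $\ell$, and $\ell_Y=q$. By Lemma \ref{covers}(2), a cover is determined by $\eta(Y)\bmod q$. Multiplying $\eta$ by a unit of $\ZZ/n$ does not change the cover, so all non-zero values give the same one. By Proposition \ref{obstruction}, every curve over $K$ of type $R_{m,g}$ realises this cover. So (3) fails.
\end{proof}

\section{Examples}\label{s5}

\subsection*{Example 1}
Let $R'$ consist of two rational vertices $a,b$ of multiplicity $1$ joined by three edges, with $j\ge0$ tails attached at $a$. Each tail is a rational vertex of multiplicity $2$, adjacent to $a$ and to three rational leaves of multiplicity $1$. By \eqref{genus}, $R'$ has genus $j+2$, so $R=2R'$ has genus $2j+3$. It occurs over every field with $p\ne2$, by Proposition \ref{tame}.

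For even $n$, the pair $(R,n)$ is a theta pair. Permuting the three edges permutes its three covers, so it is exceptional. For $j=0$ and $n=2$, the base change always has four reduced rational components, arranged in a square with two opposite sides doubled. In particular, the two graphs in \cite[Remark 4.7]{MM} can be isomorphic.

\subsection*{Example 2}
Take $n=2$ and the type $R_{6,6}$, which contains a hexagon of multiplicity $6$. In its two covers, the hexagon lifts to two hexagons or to one $12$-gon, of multiplicity $3$. If $p\ne2,3$, both are realised by Proposition \ref{tame}. If $p=3$, the type occurs, but only the $12$-gon is realised. By Theorem \ref{C}, genus $6$ is the first in which a quadratic cover can fail to be realised.

\end{document}
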